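\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Dl}{\Delta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lm}{\Lambda}
\newcommand{\lm}{\lambda}
\newcommand{\OT}{\mathrm{OT}}

\title{Large deviation principle in strong topologies for persistence diagrams of dependent random cubical filtrations}
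\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article studies rare events for the persistence diagram of a stationary random cubical filtration in a growing window of $\R^d$.
Hiraoka, Kanazawa, Miyanaga, and Tsunoda obtained a large deviation principle in the vague topology under finite-range dependence.
We replace finite-range dependence by a decoupling inequality, which admits Gibbs fields at all temperatures and Gaussian fields with a positive continuous spectral density, and we express the rate function through specific relative entropy.
The principle is proved in a topology finer than both the weak topology and that of uniform convergence of persistent Betti numbers.
Under a moment condition it also holds in the Wasserstein metrics.
We then determine when all bounded measurable test functions are allowed, as they are in Sanov's theorem.
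For a class of random images containing those with i.i.d.\ continuous gray values, this is the case for the $q$th diagram if and only if $q=0$ or $q=d-1$.
\end{abstract}

\section{Introduction}
Random topology asks which shapes are produced by chance alone.
Its first models were higher-dimensional analogs of random graphs, such as the complexes of Linial and Meshulam~\cite{LM06} and random geometric complexes~\cite{K11}.
For digital images, the natural objects are \textit{cubical sets}, that is, unions of lattice cubes.
Thresholding a grayscale image at all levels yields a \textit{cubical filtration}, and its \textit{persistence diagram}~\cite{ELZ02,ZC05} lists the levels at which holes are created and destroyed.

The typical behavior in a large window is described by laws of large numbers.
These are due to Hiraoka and Tsunoda~\cite{HT18} for the Betti numbers of random cubical sets, and to Hiraoka, Shirai, and Trinh~\cite{HST18} for the diagrams of random geometric complexes.
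See Thomas~\cite{Th24} for stationary sequences.
For atypical behavior, Hiraoka, Kanazawa, Miyanaga, and Tsunoda~\cite[Theorem~2.18]{HKMT} proved a \textit{large deviation principle} (LDP) for the diagrams of stationary cubical filtrations with a finite range of dependence.
Their theorem leaves three questions.
First, it does not cover the usual Gibbsian and Gaussian image models.
Second, its rate function is known only as the Fenchel--Legendre transform of a limit.
Third, it uses the vague topology, in which the total number of birth-death pairs, the number of pairs with lifetime above a threshold, and the lifetime sum are all discontinuous.

Our first aim is to answer these questions.
Under a decoupling inequality, we prove an LDP whose rate at a measure $\xi$ is the least specific relative entropy of a stationary filtration with limiting diagram $\xi$ (Theorem~\ref{thm:main}).
It holds in the \textit{monotone topology}, generated by the masses of all Borel families of intervals that are closed under enlarging an interval.
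A moment condition then gives the LDP in the Wasserstein metrics (Theorem~\ref{thm:OT}).
The deterministic input is that the intervals affected by attaching one cube interlace with their replacements (Proposition~\ref{prop:interlace}).

Our second aim is to see how far the topology can be refined.
Sanov's theorem holds in the \textit{$\tau$-topology}, generated by the masses of all Borel sets.
For random images with continuous gray values, we show that the analogous statement for the $q$th diagram is true when $q\in\{0,d-1\}$ and false when $1\le q\le d-2$, even if the gray values are i.i.d.\ (Theorem~\ref{thm:tau}).
In the extreme degrees, all but a small fraction of the pairs are determined locally, outside a superexponentially unlikely event.
In the other degrees, linked cycles can carry a system of linear equations that pairs births with distant deaths.
At a cost proportional to the volume, this forces a positive density of pairs arbitrarily close to a fixed curve.

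We comment on related work and on borrowed ideas.
LDPs for empirical fields with an entropy rate function are classical for Gaussian processes~\cite{DV85}, Gibbs fields~\cite{FO88,O88}, hypermixing processes~\cite{CK88}, ratio-mixing fields~\cite{B92}, and asymptotically decoupled measures~\cite{P02}.
Our decoupling inequality combines the H\"older exponents of~\cite{CK88} with the subexponential factors of~\cite{P02}.
Section~\ref{sec:additive} adapts the standard entropy method of that literature.
Near additivity was used for LDPs in~\cite{SY01} and then in~\cite{HKMT}.
For quadrants, Proposition~\ref{prop:interlace} is the estimate of~\cite[Lemma~2.11]{HST18} and~\cite[Proposition~4.3]{HKMT}.
Bobrowski and Skraba~\cite{BS24} used estimates of this kind for the number of pairs with a large death-to-birth ratio, and our proposition is a form of the same principle for general families of intervals.
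Hirsch and Owada~\cite{HO22} obtained an LDP for persistent Betti numbers in a different setting, that of sparse planar Poisson complexes.
We know of no earlier result of the type of Theorem~\ref{thm:tau}.

Section~\ref{sec:model} sets up the model and states the results.
Section~\ref{sec:additive} treats nearly additive functionals of decoupled fields.
Section~\ref{sec:PD} applies this to persistence diagrams, and Section~\ref{sec:tau} is devoted to the $\tau$-topology.
The examples are verified in Appendix~\ref{sec:examples}.

\section{Model and main results}\label{sec:model}
Integers $0\le q<d$ are fixed.
Homology has real coefficients, distances in $\R^d$ refer to the max norm, and $|A|$ is the volume of $A\subset\R^d$.
We write $\Lm^n=[-n,n]^d$ and call $z+\Lm^k$ with $z\in\Z^d$ a \textit{$k$-box}.

\subsection{Persistence diagrams of cubical filtrations}
An \textit{elementary cube} is a product of $d$ sets of the form $\{l\}$ or $[l,l+1]$ with $l\in\Z$.
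Let $\cK_j(A)$ be the set of $j$-dimensional elementary cubes contained in $A$.
A \textit{cubical filtration} is a family $\omega=(t_Q)_Q$ of birth times in $[0,\infty]$, indexed by the elementary cubes, with $t_{Q'}\le t_Q$ whenever $Q'\subset Q$.
It defines the sets $X(t)=\bigcup\{Q\mid t_Q\le t\}$ for $0\le t<\infty$.
The space $\Omega$ of cubical filtrations is compact and metrizable in the product topology, and $\Z^d$ acts on it by $(\theta_z\omega)_Q=t_{z+Q}$.
Let $\cF_A$ be the $\sigma$-field generated by the $t_Q$ with $Q\subset A$.

If $A$ is a finite union of elementary cubes, then $(H_q(X(t)\cap A))_{t\ge0}$ is a finite direct sum of interval modules~\cite{ZC05}.
The intervals $[b_i,d_i)$ are called \textit{bars}, and the \textit{persistence diagram} is the measure $\xi^A=\sum_i\dl_{(b_i,d_i)}$ on
\[
\Dl=\{(s,t)\mid0\le s<t\le\infty\}.
\]
We identify $(s,t)\in\Dl$ with the interval $[s,t)$.
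For $s\le t<\infty$, the \textit{persistent Betti number} $\xi^A([0,s]\times(t,\infty])$ is the rank of $H_q(X(s)\cap A)\to H_q(X(t)\cap A)$, and these numbers determine $\xi^A$.
We put
\[
\xi^n=\xi^{\Lm^n}\quad\text{and}\quad L_n=\xi^n/|\Lm^n|.
\]
Let $\cM$ be the set of finite Borel measures on $\Dl$, with the $\sigma$-field generated by the maps $\xi\mapsto\xi(A)$ for Borel sets $A$.

\begin{df}
An \textit{up-set} is a Borel set $U\subset\Dl$ such that $(s,t)\in U$, $0\le s'\le s$, and $t'\ge t$ imply $(s',t')\in U$.
The \textit{monotone topology} on $\cM$ is generated by the maps $\xi\mapsto\xi(U)$ for all up-sets $U$.
The \textit{$\tau$-topology} is generated by the maps $\xi\mapsto\xi(A)$ for all Borel sets $A$.
\end{df}

The next fact is proved in Subsection~\ref{ssec:properties}.

\begin{prop}\label{prop:topology}
The monotone topology is finer than the weak topology generated by $C_b(\Dl)$.
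Moreover, the maps sending $\xi$ to the functions
\[
(s,t)\mapsto\xi([0,s]\times(t,\infty])\quad(s\le t)
\qquad\text{and}\qquad
r\mapsto\xi(\{(s,t)\mid t-s>r\})\quad(r\ge0)
\]
are continuous from the monotone topology to the supremum norm.
\end{prop}

\subsection{Random cubical filtration model}
Let $\cP$ be the set of probability measures on $\Omega$ that are invariant under all $\theta_z$, with the weak topology.
A stationary random cubical filtration is given by its law $\P\in\cP$.

\begin{asm}[Decoupling]\label{asm:dec}
For each $\eps\in(0,1)$ there is $k_0(\eps)$ with the following property.
If $k\ge k_0(\eps)$, if $B_1,\dots,B_m$ are $k$-boxes at mutual distance at least $\eps k$, and if $A_i\in\cF_{B_i}$, then
\begin{equation}\label{eq:dec}
e^{-\eps m|\Lm^k|}\prod_{i=1}^m\P(A_i)^{1+\eps}
\le\P\Bigl(\bigcap_{i=1}^mA_i\Bigr)
\le e^{\eps m|\Lm^k|}\prod_{i=1}^m\P(A_i)^{1-\eps}.
\end{equation}
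\end{asm}

The \textit{image filtration} of gray values $(u_z)_{z\in\Z^d}$ in $[0,\infty)$ is given by $t_Q=\max_{z\in Q\cap\Z^d}u_z$.
The second assumption is used only for the $\tau$-topology.

\begin{asm}[Continuous gray values]\label{asm:image}
There are an atomless probability measure $\nu$ on $[0,\infty)$ and constants $\alpha,c>0$ such that the law $\P_0$ of the image filtration of i.i.d.\ gray values with law $\nu$ satisfies
\[
\P(A)\le e^{c|\Lm^n|}\P_0(A)^\alpha\quad\text{and}\quad\P_0(A)\le e^{c|\Lm^n|}\P(A)^\alpha
\]
for all $n\ge1$ and $A\in\cF_{\Lm^n}$.
\end{asm}

A \textit{local factor} of a stationary field $(\sigma_z)_{z\in\Z^d}$ is a filtration in which, for some fixed integer $R$, each $t_Q$ is a measurable function of the $\sigma_z$ within distance $R$ of $Q$, by a rule that commutes with translations.

\begin{eg}\label{eg:finite}
Suppose that $\cF_A$ and $\cF_B$ are independent whenever $A$ and $B$ are more than a fixed distance apart.
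This is the hypothesis of~\cite{HKMT}, and it implies Assumption~\ref{asm:dec}.
The i.i.d.\ image $\P=\P_0$ satisfies both assumptions.
\end{eg}

\begin{eg}\label{eg:gauss}
Let $\sigma$ be a stationary Gaussian field with a continuous and strictly positive spectral density.
All its local factors satisfy Assumption~\ref{asm:dec}.
The image filtration of $u_z=e^{\sigma_z}$ also satisfies Assumption~\ref{asm:image}.
\end{eg}

\begin{eg}\label{eg:gibbs}
Let $\sigma$ be a stationary Gibbs field for an a priori probability measure $\nu$ and a translation-invariant potential with $\sum_{S\ni0}\|\Phi_S\|_\infty<\infty$.
All its local factors satisfy Assumption~\ref{asm:dec}.
If $\nu$ is an atomless measure on $[0,\infty)$, the image filtration of $u_z=\sigma_z$ also satisfies Assumption~\ref{asm:image}.
\end{eg}

\subsection{Main results}
All LDPs have speed $|\Lm^n|$.
As in~\cite[Section~1.2]{DZ10}, a sequence $\{S_n\}$ in a topological space with a $\sigma$-field satisfies the \textit{LDP with good rate function} $I$ if the sets $\{I\le a\}$, $a<\infty$, are compact and
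\[
-\inf_{\operatorname{int}\Gamma}I
\le\liminf_{n\to\infty}\frac{\log\P(S_n\in\Gamma)}{|\Lm^n|}
\le\limsup_{n\to\infty}\frac{\log\P(S_n\in\Gamma)}{|\Lm^n|}
\le-\inf_{\overline\Gamma}I
\]
for every measurable set $\Gamma$.
For a probability measure $\mu$ on $\Omega$, let $\mathsf H_n(\mu)$ be its relative entropy with respect to $\P$ on $\cF_{\Lm^n}$.

\begin{thm}\label{thm:main}
Let $\P\in\cP$ satisfy Assumption~\ref{asm:dec}.
\begin{enumerate}
\item For every $\mu\in\cP$, the limit $h(\mu)=\lim_n\mathsf H_n(\mu)/|\Lm^n|$ exists in $[0,\infty]$, and there is a unique $\widehat\xi_\mu\in\cM$ such that $|\E_\mu[L_n(U)]-\widehat\xi_\mu(U)|\le3^dd/n$ for all $n$ and all up-sets $U$.
\item $\{L_n\}$ satisfies the LDP in the monotone topology with the good convex rate function
\[
I(\xi)=\inf\{h(\mu)\mid\mu\in\cP,\ \widehat\xi_\mu=\xi\}.
\]
\item For every $f\in C_b(\Dl)$,
\[
\varphi(f)\coloneqq\lim_{n\to\infty}\frac1{|\Lm^n|}\log\E\Bigl[\exp\int f\,d\xi^n\Bigr]
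=\sup_{\mu\in\cP}\Bigl\{\int f\,d\widehat\xi_\mu-h(\mu)\Bigr\},
\]
and $I(\xi)=\sup_{f\in C_c(\Dl)}\{\int f\,d\xi-\varphi(f)\}$ for every $\xi\in\cM$.
\item In Examples~\ref{eg:finite} and~\ref{eg:gauss}, the only zero of $I$ is $\widehat\xi_\P$.
\end{enumerate}
\end{thm}

\begin{rem}
Restricting to Example~\ref{eg:finite} and passing to the vague topology gives~\cite[Theorem~2.18]{HKMT}.
Part~(4) cannot extend to Example~\ref{eg:gibbs}.
Take $q=0$ and the low-temperature Ising model with $d\ge2$.
Let the vertices with spin $+1$ be born at time $0$, and all other cubes at time $1$.
The minus phase has zero specific entropy relative to the plus phase, but the two phases have different densities of bars born at time $0$.
\end{rem}

Next, let $1\le p<\infty$ and $\Dl^\circ=\{(s,t)\in\Dl\mid t<\infty\}$.
Let $\cM^p$ be the set of Radon measures on $\Dl^\circ$ with $\operatorname{Pers}_p(\xi)\coloneqq\int(t-s)^p\,d\xi<\infty$.
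The $p$-Wasserstein distance between diagrams extends to a metric $\OT_p$ on $\cM^p$.
Divol and Lacombe~\cite[Theorem~3.4]{DL21} showed that $\OT_p(\xi_j,\xi)\to0$ if and only if $\xi_j\to\xi$ vaguely and $\operatorname{Pers}_p(\xi_j)\to\operatorname{Pers}_p(\xi)$.

\begin{thm}\label{thm:OT}
Let $\P\in\cP$ satisfy Assumption~\ref{asm:dec}.
Suppose that $\E[\exp(\lm t_Q^p);\,t_Q<\infty]<\infty$ for all $\lm>0$ and $Q\in\cK_{q+1}(\R^d)$.
Then $\{L_n|_{\Dl^\circ}\}$ satisfies the LDP in $(\cM^p,\OT_p)$ with the good rate function $\xi\mapsto\inf\{h(\mu)\mid\widehat\xi_\mu|_{\Dl^\circ}=\xi\}$.
\end{thm}

For $p=1$, the contraction principle then yields an LDP for the sum of the finite lifetimes.
Our last result is the following dichotomy.

\begin{thm}\label{thm:tau}
Let $\P\in\cP$ satisfy Assumptions~\ref{asm:dec} and~\ref{asm:image}.
\begin{enumerate}
\item If $q\in\{0,d-1\}$, then $\{L_n\}$ satisfies the LDP in the $\tau$-topology with the good rate function $I$.
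\item If $1\le q\le d-2$, then there are a Borel set $Z\subset\Dl$ and $\xi\in\cM$ such that $I(\xi)<\infty$ and $\xi(Z)>0$, although $\xi^n(Z)=0$ almost surely for every $n$.
Consequently, $\{L_n\}$ does not satisfy the LDP in the $\tau$-topology with any good rate function.
\end{enumerate}
\end{thm}

\section{Large deviation principle for nearly additive functionals}\label{sec:additive}
In this section, $\P\in\cP$ satisfies Assumption~\ref{asm:dec}.
We state a finite-dimensional LDP, reduce it to three lemmas, and then prove the lemmas.

\subsection{Statement of result}
\begin{df}
A sequence $F=\{F_n\}$ of $\cF_{\Lm^n}$-measurable maps $F_n\colon\Omega\to\R^l$ is \textit{nearly additive} with constant $C$ if
\begin{equation}\label{eq:add}
\Bigl\|F_n-\sum_{i=1}^mF_k\circ\theta_{z_i}\Bigr\|\le C(|\Lm^n|-m|\Lm^k|)
\end{equation}
whenever $m\ge0$ and the boxes $z_i+\Lm^k$ are disjoint and contained in $\Lm^n$.
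\end{df}

Here $\|\cdot\|$ is the max norm.
The case $m=0$ says that $\|F_n\|\le C|\Lm^n|$.
Let $\mu\in\cP$, and use in~\eqref{eq:add} all $k$-boxes in $\Lm^n$ centered in $(2k+1)\Z^d$.
This gives
\[
\limsup_{n\to\infty}\Bigl\|\frac{\E_\mu F_n}{|\Lm^n|}-\frac{\E_\mu F_k}{|\Lm^k|}\Bigr\|
\le2C\Bigl(1-\Bigl(\frac{2k}{2k+1}\Bigr)^d\Bigr)\le\frac{Cd}k.
\]
Hence $\widehat F(\mu)=\lim_n\E_\mu F_n/|\Lm^n|$ exists, and
\begin{equation}\label{eq:mean}
\bigl\|\widehat F(\mu)-\E_\mu F_k/|\Lm^k|\bigr\|\le Cd/k.
\end{equation}

\begin{thm}\label{thm:additive}
The limit $h(\mu)$ exists for all $\mu\in\cP$, and $h$ is convex with compact sublevel sets.
If $F$ is nearly additive, then $\widehat F$ is continuous on each set $\{h\le a\}$, and $\{F_n/|\Lm^n|\}$ satisfies the LDP with the good rate function $I_F(x)=\inf\{h(\mu)\mid\widehat F(\mu)=x\}$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:additive}}
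We use the following facts from~\cite[Section~6.2]{DZ10}.
The entropy $\mathsf H_k(\mu)$ is the supremum of $\E_\mu g-\log\E e^g$ over bounded $\cF_{\Lm^k}$-measurable $g$.
It is convex and weakly lower semicontinuous in $\mu$.
For each such $g$, the map $\mu\mapsto\E_\mu g$ is weakly continuous on every set where $\mathsf H_k$ is bounded.

Given $\eps\in(0,1)$ and $k\ge1/\eps$, put
\[
\ell=2k+\lceil\eps k\rceil\quad\text{and}\quad\rho=|\Lm^k|/\ell^d\in[(1+\eps)^{-d},1].
\]
The $k$-boxes centered in one coset of $\ell\Z^d$ are at mutual distance at least $\eps k$.
Those contained in $\Lm^n$ fill a fraction of $\Lm^n$ that tends to $\rho$.

\begin{lem}\label{lem:entropy}
For $\eps\in(0,1)$ there is $k_1(\eps)\ge1/\eps$ such that the following holds for $k\ge k_1(\eps)$ and boxes $B_i=z_i+\Lm^k$, $1\le i\le m$, at mutual distance at least $\eps k$.
If $g_i$ is $\cF_{B_i}$-measurable and $\E e^{g_i}<\infty$, then
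\begin{equation}\label{eq:holder}
\log\E\Bigl[\exp\Bigl((1-\eps)\sum_ig_i\Bigr)\Bigr]\le(1-\eps)\sum_i\log\E e^{g_i}+\eps m|\Lm^k|.
\end{equation}
If the boxes lie in $\Lm^n$, then every probability measure $\mu$ on $\Omega$ satisfies
\begin{equation}\label{eq:super}
\mathsf H_n(\mu)\ge(1-\eps)\sum_i\mathsf H_k(\mu\circ\theta_{z_i}^{-1})-\eps m|\Lm^k|.
\end{equation}
\end{lem}

For $\mu\in\cP$ and $k\ge k_1(\eps)$, it follows that
\begin{equation}\label{eq:hlower}
\liminf_{n\to\infty}\frac{\mathsf H_n(\mu)}{|\Lm^n|}\ge\frac{1-\eps}{(1+\eps)^d}\,\frac{\mathsf H_k(\mu)}{|\Lm^k|}-\eps.
\end{equation}
Take the upper limit in $k$ and let $\eps\to0$.
We see that $h(\mu)$ exists and is the supremum of the right-hand side over all admissible $(\eps,k)$.
In the next two lemmas, $F$ is nearly additive with constant $C$.

\begin{lem}\label{lem:lower}
For all $\mu\in\cP$ and $\dl>0$,
\[
\liminf_{n\to\infty}|\Lm^n|^{-1}\log\P\bigl(\|F_n/|\Lm^n|-\widehat F(\mu)\|<\dl\bigr)\ge-h(\mu).
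\]
\end{lem}

\begin{lem}\label{lem:upper}
Let $B\subset\R^l$ be a closed ball, and suppose that
\[
\limsup_{n\to\infty}|\Lm^n|^{-1}\log\P(F_n/|\Lm^n|\in B)=-b>-\infty.
\]
Then some $\mu\in\cP$ satisfies $h(\mu)\le b$ and $\widehat F(\mu)\in B$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
The function $h$ is a supremum of convex lower semicontinuous functions on the compact space $\cP$.
It is therefore convex and has compact sublevel sets.
By~\eqref{eq:hlower}, every $\mathsf H_k$ is bounded on $\{h\le a\}$.
So $\mu\mapsto\E_\mu F_k$ is continuous there, and so is $\widehat F$ by~\eqref{eq:mean}.
Hence $\{I_F\le a\}=\widehat F(\{h\le a\})$ is compact.

Lemma~\ref{lem:lower} gives the lower bound.
As $F_n/|\Lm^n|$ is uniformly bounded, it suffices to prove the upper bound for a compact set $\Gamma$.
If $a<\inf_\Gamma I_F$, cover $\Gamma$ by finitely many closed balls that miss $\{I_F\le a\}$.
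By Lemma~\ref{lem:upper}, the upper exponential rate of each ball is at most $-a$.
The same then holds for $\Gamma$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:entropy},~\ref{lem:lower}, and~\ref{lem:upper}}
\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
We may assume $\E e^{g_i}=1$.
Put $A_{i,0}=\Omega$ and $A_{i,j}=\{g_i\ge j\}$ for $j\ge1$.
Then $\P(A_{i,j})\le e^{-j}$ and $e^{(1-\eps)g_i}\le\sum_{j\ge0}e^{(1-\eps)(j+1)}\1_{A_{i,j}}$.
Multiply over $i$, expand, and apply the upper bound in~\eqref{eq:dec} with $\eps/2$ to get
\[
\E\prod_ie^{(1-\eps)g_i}\le e^{\eps m|\Lm^k|/2}\Bigl(\sum_{j\ge0}e^{1-\eps j/2}\Bigr)^m.
\]
For large $k$, this is at most $e^{\eps m|\Lm^k|}$, which proves~\eqref{eq:holder}.
For bounded $g_i$, testing $\mathsf H_n(\mu)$ with $(1-\eps)\sum_ig_i$ now gives
\[
\mathsf H_n(\mu)\ge(1-\eps)\sum_i(\E_\mu g_i-\log\E e^{g_i})-\eps m|\Lm^k|.
\]
The supremum over the $g_i$ is~\eqref{eq:super}.
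\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Assume $h(\mu)<\infty$, so that all $\mathsf H_k(\mu)$ are finite.
Split $[-C,C]^l$ into $L$ Borel sets of diameter at most $\dl/2$.
Fix $\eps$ and $k\ge\max\{k_0(\eps),1/\eps\}$.
Let $A_1,\dots,A_L$ be the preimages of these sets under $F_k/|\Lm^k|$, and put $p_j=\mu(A_j)$.
Relative entropy decreases under passing to a partition, so
\[
\sum_{j:\,p_j>0}p_j\log\P(A_j)\ge-\mathsf H_k(\mu)-\log L.
\]
Let $z_1,\dots,z_m$ be the points of $\ell\Z^d\cap\Lm^{n-k}$.
Choose indices $j(i)$ with $p_{j(i)}>0$ so that the frequency of each $j$ tends to $p_j$ as $n\to\infty$.
Let $E_n=\bigcap_i\theta_{z_i}^{-1}A_{j(i)}$.
By the lower bound in~\eqref{eq:dec},
\[
\liminf_{n\to\infty}\frac{\log\P(E_n)}{|\Lm^n|}\ge-\eps-(1+\eps)\frac{\mathsf H_k(\mu)+\log L}{|\Lm^k|}.
\]
By~\eqref{eq:add} and~\eqref{eq:mean}, on $E_n$ we have
\[
\|F_n/|\Lm^n|-\widehat F(\mu)\|\le2C(1-\rho)+\dl/2+Cd/k+o(1).
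\]
This is less than $\dl$ if $\eps$ is small and $k$ and $n$ are large.
As $L$ does not depend on $k$, we conclude by letting $k\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
We work along a subsequence realizing the upper limit.
Let $\mu_n=\P(\,\cdot\mid F_n/|\Lm^n|\in B)$.
Then $\mathsf H_n(\mu_n)/|\Lm^n|\to b$ and $\E_{\mu_n}F_n/|\Lm^n|\in B$.
Let $\mu_{n,k}$ be the average of $\mu_n\circ\theta_z^{-1}$ over the $N$ points $z\in\Lm^{n-k}\cap\Z^d$, and note that $N/|\Lm^n|\to1$.
Along a further subsequence, $\mu_{n,1}$ converges weakly to some $\mu\in\cP$.
Then $\mu_{n,k}\to\mu$ for every $k$.

Fix $\eps$ and $k\ge k_1(\eps)$.
Apply~\eqref{eq:super} to the points $z$ in each coset of $\ell\Z^d$, sum over the cosets, and use convexity:
\[
\ell^d\,\mathsf H_n(\mu_n)\ge(1-\eps)N\,\mathsf H_k(\mu_{n,k})-\eps N|\Lm^k|.
\]
Therefore
\[
\frac{\mathsf H_k(\mu)}{|\Lm^k|}\le\limsup_{n\to\infty}\frac{\mathsf H_k(\mu_{n,k})}{|\Lm^k|}\le\frac{(1+\eps)^db+\eps}{1-\eps}.
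\]
This shows that $h(\mu)\le b$, and also that $\E_{\mu_{n,k}}F_k\to\E_\mu F_k$.
Summing~\eqref{eq:add} over the cosets in the same way gives
\[
\|\ell^d\,\E_{\mu_n}F_n-N\,\E_{\mu_{n,k}}F_k\|\le C(\ell^d|\Lm^n|-N|\Lm^k|).
\]
Hence $\rho\,\E_\mu F_k/|\Lm^k|$ is within $C(1-\rho)$ of $B$.
Letting $k\to\infty$ and then $\eps\to0$, we obtain $\widehat F(\mu)\in B$.
\end{proof}

\section{Large deviation principle for persistence diagrams}\label{sec:PD}
Subsection~\ref{ssec:properties} collects deterministic facts about up-sets.
Subsection~\ref{ssec:pf_main} combines them with Theorem~\ref{thm:additive}.

\subsection{Properties of up-sets}\label{ssec:properties}
\begin{prop}\label{prop:interlace}
Let $A\subset A'$ be finite unions of elementary cubes.
For every cubical filtration and every up-set $U$,
\[
-\#(\cK_{q+1}(A')\setminus\cK_{q+1}(A))\le\xi^{A'}(U)-\xi^A(U)\le\#(\cK_q(A')\setminus\cK_q(A)).
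\]
Moreover, the finite death times of $\xi^A$ form a submultiset of $(t_Q)_{Q\in\cK_{q+1}(A)}$.
\end{prop}

\begin{proof}
Attach the cubes one at a time in order of dimension.
It suffices to study $A'=A\cup Q$, where $Q\not\subset A$, all proper faces of $Q$ lie in $A$, and $t_Q<\infty$.
Let $M$ and $M'$ be the $q$th persistence modules of $A$ and $A'$.
They coincide unless $\dim Q\in\{q,q+1\}$.

If $\dim Q=q$, then $M$ is the kernel of the map that sends a class in $M'$ to its coefficient of $Q$.
The image of this map is zero or an interval module $[a,\infty)$.
Such a module is free, so it splits off.
Thus the old bars are kept, and at most one infinite bar is added.

If $\dim Q=q+1$, then $M'$ is the quotient of $M$ by the submodule generated by $v=[\partial Q]$ at time $t_Q$.
Assume $v\ne0$.
Choose an interval decomposition of $M$ such that $v=e_1+\dots+e_m$ with $m$ minimal, where $e_i$ generates a bar $I_i=[b_i,d_i)$ containing $t_Q$.
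If $b_j\le b_i$ and $d_j\le d_i$ for some $i\ne j$, then replacing $e_i$ by $e_i+e_j$ gives another decomposition with smaller $m$.
We can therefore number the bars so that
\[
b_1<\dots<b_m\le t_Q<d_m<\dots<d_1.
\]
Take the new generators $g_i=e_1+\dots+e_i$ at times $b_i$, and put $g_0=0$.
Their relations in $M'$ are $g_m=0$ from time $d_{m+1}\coloneqq t_Q$ on, and $g_i=g_{i-1}$ from time $d_i$ on.
Equivalently, $g_i=0$ from time $d_{i+1}$ on, for $1\le i\le m$.
So each $I_i$ is replaced by $I_i'=[b_i,d_{i+1})$, where $I_m'$ may be empty, and all other bars are kept.
Now
\[
I_1\supset I_1'\supset I_2\supset I_2'\supset\dots\supset I_m\supset I_m'.
\]
The members of this chain that belong to $U$ form an initial segment.
Hence $\xi^A(U)-\xi^{A'}(U)\in\{0,1\}$.

The only finite death time that a step can add is $t_Q$ with $\dim Q=q+1$.
Starting from the empty set proves the last assertion.
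\end{proof}

\begin{lem}\label{lem:complete}
Let $\xi_n\in\cM$, and suppose that $\xi_n(U)\to a(U)\in\R$ uniformly over all up-sets $U$.
Then there is a unique $\xi\in\cM$ with $\xi(U)=a(U)$ for all up-sets $U$.
\end{lem}

\begin{proof}
Uniqueness holds because the up-sets form a $\pi$-system that contains $\Dl$ and generates the Borel sets.
For existence, identify $[0,\infty]^2$ with the unit square, and define up-sets there in the same way.
Since $\Dl$ is one of them, the hypothesis extends to all up-sets of the square.
Let $\xi$ be a subsequential weak limit of $\xi_n$ on the square.

Let $E$ be a closed up-set, and let $E_j$ be its closed $1/j$-neighborhood, which is again an up-set.
The portmanteau theorem gives
\[
a(E)\le\xi(E)\le\xi(\operatorname{int}E_j)\le a(E_j).
\]
By uniform convergence, $a(E_j)\to a(E)$, so $\xi(E)=a(E)$.
The up-set generated by a compact set is compact.
By inner regularity, the mass of an up-set $U$ under any finite measure is thus the supremum of the masses of the closed up-sets $E\subset U$.
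Using uniform convergence again, we get $a(U)=\sup_Ea(E)=\xi(U)$.
Taking for $U$ first $\Dl$ and then the square shows that $\xi$ is carried by $\Dl$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:topology}]
Call the intersection of $\Dl$ with a product of two intervals a \textit{rectangle}.
Its indicator is a signed sum of four indicators of up-sets.
So the mass of a finite union of rectangles is continuous in the monotone topology.
Every open set is an increasing union of such sets, so its mass is lower semicontinuous.
The total mass is continuous, and the first assertion follows from the portmanteau theorem.

Fix $\xi$ and $\dl>0$.
Split $[0,\infty]$ into finitely many intervals, each of which is a point or has mass less than $\dl$ under both marginals of $\xi$.
Every quadrant $[0,s]\times(t,\infty]$ lies between two rectangles that are unions of cells of the product partition and whose $\xi$-masses differ by at most $2\dl$.
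If $\xi'$ is within $\dl$ of $\xi$ on these finitely many rectangles, it is within $3\dl$ on all quadrants.
The same argument applies to lifetimes, with the up-sets $\{t-s>r\}$ and $\{t-s\ge r\}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:OT}}\label{ssec:pf_main}
\begin{proof}[Proof of Theorem~\ref{thm:main}~(1)]
Let $A$ be a union of $m$ disjoint $k$-boxes in $\Lm^n$.
Then $\xi^A$ is the sum of their diagrams.
Every elementary cube of $\Lm^n$ not contained in $A$ is one of the $3^d$ faces of a $d$-dimensional elementary cube of $\Lm^n$ not contained in $A$.
There are $|\Lm^n|-m|\Lm^k|$ such $d$-dimensional cubes.
By Proposition~\ref{prop:interlace}, $\{\xi^n(U)\}$ is nearly additive with constant $3^d$ for every up-set $U$.
Now apply Theorem~\ref{thm:additive},~\eqref{eq:mean}, and Lemma~\ref{lem:complete}.
\end{proof}

The following lifting lemma allows an approximation error, which is needed in Section~\ref{sec:tau}.

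\begin{lem}\label{lem:lift}
Let $\cA$ be a family of Borel subsets of $\Dl$ containing all up-sets.
Suppose that for all $a,\dl>0$ and every map $\pi(\xi)=(\xi(A_1),\dots,\xi(A_l))$ with $A_i\in\cA$, there is a nearly additive $F$ such that
\[
\sup_{h(\mu)\le a}\|\pi(\widehat\xi_\mu)-\widehat F(\mu)\|\le\dl
\quad\text{and}\quad
\limsup_{n\to\infty}\frac{\log\P(\|\pi(\xi^n)-F_n\|>\dl|\Lm^n|)}{|\Lm^n|}\le-a.
\]
Then $\{L_n\}$ satisfies the LDP with the good rate function $I$ in the topology generated by these maps $\pi$.
\end{lem}

\begin{proof}
On $\{h\le a\}$, the map $\mu\mapsto\pi(\widehat\xi_\mu)$ is a uniform limit of continuous maps.
Thus $\mu\mapsto\widehat\xi_\mu$ is continuous there, and $\{I\le a\}=\{\widehat\xi_\mu\mid h(\mu)\le a\}$ is compact.

Let $\Gamma$ be measurable, and let $\widehat\xi_\mu\in\operatorname{int}\Gamma$ with $h(\mu)<\infty$.
Choose $\pi$ and $\dl$ such that $\|\pi(\xi)-\pi(\widehat\xi_\mu)\|<3\dl$ implies $\xi\in\Gamma$, and take $F$ for $a=h(\mu)+1$.
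Then
\[
\P(L_n\in\Gamma)\ge\P(\|F_n/|\Lm^n|-\widehat F(\mu)\|<\dl)-\P(\|\pi(\xi^n)-F_n\|>\dl|\Lm^n|),
\]
and Lemma~\ref{lem:lower} gives the lower bound.

Next, let $0<a<\inf_{\overline\Gamma}I$.
By compactness of $\{I\le a\}$, there are $\pi$ and $\dl$ such that $\pi(\Gamma)$ and $\pi(\{I\le a\})$ are at least $3\dl$ apart.
Take the corresponding $F$.
If $L_n\in\Gamma$ and $\|\pi(\xi^n)-F_n\|\le\dl|\Lm^n|$, then $F_n/|\Lm^n|$ is at distance at least $\dl$ from $\{I_F\le a\}$.
Theorem~\ref{thm:additive} now gives the upper bound $-a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(2)--(4)]
For~(2), apply Lemma~\ref{lem:lift} to the family of up-sets with $F_n=\pi(\xi^n)$.
The function $I$ is convex because $h$ is convex and $\mu\mapsto\widehat\xi_\mu$ is affine.

By Proposition~\ref{prop:topology}, the LDP also holds in the weak topology.
Since $L_n(\Dl)\le3^d$, Varadhan's lemma gives $\varphi(f)=\sup_\xi\{\int f\,d\xi-I(\xi)\}$, which is the first formula in~(3).
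Extend $I$ by $\infty$ to the finite signed measures, with the topology generated by $C_c(\Dl)$.
The extension is convex and has compact sublevel sets.
The Fenchel--Moreau theorem gives the second formula.

In Examples~\ref{eg:finite} and~\ref{eg:gauss}, for each $\eps$ there is an integer $r$ such that~\eqref{eq:holder} holds for \textit{every} $k$ and all $k$-boxes at mutual distance at least $r$.
In the first case this follows from independence and Jensen's inequality, and in the second from~\eqref{eq:gauss}.
Then~\eqref{eq:super} also holds for such boxes, so
\[
h(\mu)\ge(2k+r)^{-d}\bigl((1-\eps)\mathsf H_k(\mu)-\eps|\Lm^k|\bigr).
\]
If $h(\mu)=0$, then $(1-\eps)\mathsf H_k(\mu)\le\eps|\Lm^k|$ for all $\eps$ and $k$, and hence $\mu=\P$.
The infimum defining $I$ is attained when it is finite, so~(4) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OT}]
By Proposition~\ref{prop:interlace},
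\[
\int_{\Dl^\circ}t^p\1_{\{t>M\}}\,d\xi^n\le T_n^M\coloneqq\sum_{Q\in\cK_{q+1}(\Lm^n):\,M<t_Q<\infty}t_Q^p.
\]
Fix $k\ge k_1(1/2)$.
Given $\lm>0$, H\"older's inequality and dominated convergence provide $M$ with $\log\E\exp(2^{d+1}\lm T_k^M)\le1$.
Cover $\Lm^n$ by the boxes $2kz+\Lm^k$ with $z\in\Lm^n\cap\Z^d$, and sort them into $2^d$ classes by $z$ modulo $2$.
Use H\"older's inequality across the classes and~\eqref{eq:holder} with $\eps=1/2$ within each class.
This gives
\[
\log\E e^{\lm T_n^M}\le2^{-d-1}(2n+1)^d(1+|\Lm^k|)\le|\Lm^k||\Lm^n|.
\]
With $\lm=j(|\Lm^k|+j)$, we obtain $M_j$ such that $\P(T_n^{M_j}>|\Lm^n|/j)\le e^{-j|\Lm^n|}$ for all $n$.

Let $K_l$ be the set of measures on $\Dl^\circ$ of mass at most $3^d$ such that $\int t^p\1_{\{t>M_j\}}\,d\xi\le1/j$ for all $j\ge l$.
It is vaguely compact, and $\P(L_n|_{\Dl^\circ}\notin K_l)\le2e^{-l|\Lm^n|}$.
On $K_l$, the complement of the compact set $\{t\le M_j,\ t-s\ge1/j\}$ contributes at most $(1+3^d)/j$ to $\operatorname{Pers}_p$.
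So $\operatorname{Pers}_p$ is vaguely continuous on $K_l$, and $K_l$ is $\OT_p$-compact.

By Theorem~\ref{thm:main} and contraction, the asserted LDP holds in the vague topology on the Radon measures on $\Dl^\circ$.
Its lower bound shows that the rate is at least $l$ outside $K_l$, and hence infinite outside $\cM^p$.
The LDP therefore restricts to $\cM^p$.
An LDP passes from a Hausdorff topology to any finer topology in which the laws are exponentially tight~\cite[Corollary~4.2.6]{DZ10}.
This finishes the proof.
\end{proof}

\section{Large deviation principle in the $\tau$-topology}\label{sec:tau}
We derive Theorem~\ref{thm:tau} from two estimates for the i.i.d.\ image $\P_0$.
They are proved in Subsections~\ref{ssec:local} and~\ref{ssec:singular}.

\subsection{Statement of results}
For a signed measure $\xi$ on $\Dl$, write $\|\xi\|_*=\sup_A|\xi(A)|$, where $A$ runs over the Borel sets.

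\begin{prop}\label{prop:local}
Let $q\in\{0,d-1\}$.
For each integer $K\ge2$ there is an $\cF_{\Lm^{K+1}}$-measurable random measure $\eta_K$ on $\Dl$, of mass at most one, such that the sums $\zeta_K^n=\sum_{z\in\Lm^{n-K-1}\cap\Z^d}\eta_K\circ\theta_z$ satisfy, for every $\dl>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}|\Lm^n|^{-1}\log\P_0(\|\xi^n-\zeta_K^n\|_*>\dl|\Lm^n|)=-\infty.
\]
\end{prop}

\begin{prop}\label{prop:singular}
Let $1\le q\le d-2$.
There are constants $c_1,c_2>0$ and finite unions of rectangles $\Dl^\circ\supset Z_1\supset Z_2\supset\cdots$ such that $(\nu\otimes\nu)(Z_J)\to0$ and, for every $J$,
\[
\liminf_{n\to\infty}|\Lm^n|^{-1}\log\P_0(L_n(Z_J)\ge c_1)\ge-c_2.
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm:tau}}
By Assumption~\ref{asm:image}, both propositions hold with $\P$ in place of $\P_0$, after a change of $c_2$.

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
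(1) We check the hypothesis of Lemma~\ref{lem:lift} for the family of all Borel sets, with $F_n=\pi(\zeta_K^n)$ and $K$ large.
Consider disjoint $k$-boxes in $\Lm^n$.
A $(K+1)$-box in $\Lm^n$ that lies in none of them contains a $d$-dimensional elementary cube that lies in none of them.
Each such cube lies in at most $|\Lm^{K+1}|$ of the $(K+1)$-boxes.
So $F$ is nearly additive, and $\widehat F(\mu)=\pi(\E_\mu\eta_K)$.
The second condition of the lemma follows from Proposition~\ref{prop:local}.

For the first condition, use the entropy inequality
\[
\mu(E)\le\frac{\mathsf H_n(\mu)+\log2}{\log(1/\P(E))},\qquad E\in\cF_{\Lm^n}.
\]
Since $\|\xi^n-\zeta_K^n\|_*\le3^d|\Lm^n|$, it gives
\[
\lim_{K\to\infty}\sup_{h(\mu)\le a}\limsup_{n\to\infty}|\Lm^n|^{-1}\E_\mu\|\xi^n-\zeta_K^n\|_*=0.
\]
Now $\E_\mu L_n\to\widehat\xi_\mu$ and $\E_\mu\zeta_K^n/|\Lm^n|\to\E_\mu\eta_K$ weakly, and $\|\cdot\|_*$ is weakly lower semicontinuous.
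Hence $\|\widehat\xi_\mu-\E_\mu\eta_K\|_*\to0$ as $K\to\infty$, uniformly on $\{h\le a\}$.

(2) The sets $\{\xi\mid\xi(Z_J)\ge c_1\}$ are closed in the monotone topology and decrease with $J$.
By Proposition~\ref{prop:singular} and Theorem~\ref{thm:main}, each meets the compact set $\{I\le c_2\}$.
So some $\xi$ with $I(\xi)\le c_2$ lies in all of them, and $\xi(Z)\ge c_1$ for $Z=\bigcap_JZ_J$.
On the other hand, every finite bar of $\xi^n$ has the form $[u_z,u_{z'})$ with $z\ne z'$.
As $(\nu\otimes\nu)(Z)=0$, we have $\xi^n(Z)=0$ almost surely under $\P_0$, and hence under $\P$.

An LDP in the $\tau$-topology with a good rate function would imply the LDP in the weak topology with the same function.
By uniqueness of the rate function, it would equal $I$.
But the lower bound with $I$ fails for the measurable $\tau$-open set $\{\xi'\mid\xi'(Z)>0\}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}\label{ssec:local}
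We may assume that the gray values are distinct.
Put $V=\Lm^n\cap\Z^d$, $W=\Lm^{n-K-1}\cap\Z^d$, and $N=\#V$, where $n>K+1$.

\medskip\noindent\textit{Step 1: reduction to a graph.}
If $q=0$, let $G$ be the nearest-neighbor graph on $\Z^d$, and put $a_v=u_v$.
If $q=d-1\ge1$, let $G$ join lattice points at max distance one, and put $a_v=-u_v$.
In both cases the degrees are less than $3^d$.
Call $a_v$ the \textit{height} of $v$, and define the height of a path as the largest height of its vertices.
For $v\in V$, let $D(v)$ be the least height of a path in $V$ from $v$ to a lower vertex or, in the second case only, to a vertex of $\partial\Lm^n$.
We put $D(v)=\infty$ if there is no such path.
Then the bars of $\xi^n$ are the nonempty intervals among
\begin{equation}\label{eq:bars}
[a_v,D(v))\ \text{ in the first case},\qquad[-D(v),-a_v)\ \text{ in the second},
\end{equation}
where $v$ runs over $V$.

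This is the familiar elder rule and its dual.
Indeed, for $q=0$, the persistent Betti number at $(s,t)$ counts the components of $\{v\in V\mid u_v\le t\}$ whose least gray value is at most $s$.
For the second case, note that
\begin{equation}\label{eq:complement}
\R^d\setminus(X(t)\cap\Lm^n)=(\R^d\setminus\Lm^n)\cup\bigcup_{v\in V:\,u_v>t}\bigl(v+(-1,1)^d\bigr).
\end{equation}
By the naturality of Alexander duality, the persistent Betti number at $(s,t)$ then counts the $G$-components of $\{v\in V\mid u_v>s\}$ that miss $\partial\Lm^n$ and whose largest gray value exceeds $t$.
Both counts agree with~\eqref{eq:bars}.

\medskip\noindent\textit{Step 2: the local rule.}
Let $D_K(v)$ be the least height of a path with at most $K$ edges from $v$ to a lower vertex.
If $a_0<D_K(0)<\infty$, let $\eta_K$ be the Dirac mass at the bar~\eqref{eq:bars} for $v=0$, with $D_K$ in place of $D$.
Otherwise let $\eta_K=0$.

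For $v\in W$, let $w(v)$ be the least level $t$ at which the component of $v$ in $\{a\le t\}$ has at least $K$ vertices.
Let $y(v)\in V$ be the vertex of height $w(v)$.
Call $v$ \textit{bad} if $D_K(v)>w(v)$, and let $B\subset W$ be the set of bad vertices.
If $v\in W$ is not bad, then $D(v)\le D_K(v)\le w(v)$.
If in addition $D(v)<w(v)$, a path realizing $D(v)$ stays in a component with fewer than $K$ vertices.
In either case $D(v)=D_K(v)$.
Therefore
\[
\|\xi^n-\zeta_K^n\|_*\le\#B+\#(V\setminus W),
\]
and it remains to estimate $\P_0(\#B\ge\dl N)$.

\medskip\noindent\textit{Step 3: encoding $B$ and $y$.}
A bad vertex $v$ has no lower neighbor, so $a_v<w(v)$.
Let $C(v)$ be its component in $\{a<w(v)\}$.
This set has fewer than $K$ vertices and is adjacent to $y(v)$.
Since $v$ is bad, it is the lowest vertex of $C(v)$.

Let $v,v'\in B$.
If $w(v)<w(v')$, then $C(v')$ misses the component of $v$ in $\{a\le w(v)\}$, since otherwise it would contain this component and have at least $K$ vertices.
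If $w(v)=w(v')$ and $C(v)$ meets $C(v')$, then these sets coincide, and so $v=v'$.
Hence the sets $C(v)$, $v\in B$, are disjoint, and none of them contains a point of $y(B)$.
In particular, $y(B)\cap B=\emptyset$.

For each $v\in B$, orient a simple path from $v$ through $C(v)$ to $y(v)$.
Each vertex has at most one outgoing edge, and $y(v)$ is found by following these edges from $v$ as far as possible.
Thus the pair $(B,y|_B)$ takes at most $2^N3^{dN}$ values.

\medskip\noindent\textit{Step 4: a partition into few pieces.}
Give each edge of $G$ inside $V$ the larger height of its two ends.
Go through the edges in order of height, keeping an edge if it joins two different components of the forest kept so far.
This produces a spanning tree.
Delete from it every edge that joined two components with at least $K$ vertices each.
A component of that size is formed from two smaller than $K$ at most $N/K$ times, so at most $N/K$ edges are deleted.

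A tree with more than $K$ vertices and degrees less than $3^d$ has an edge that cuts off between $K/3^d$ and $K$ vertices.
To see this, root the tree, and consider the children of a deepest vertex whose subtree has more than $K$ vertices.
Repeating such cuts, we split $V$ into at most $M=\lfloor3^{d+1}N/K\rfloor$ subtrees with at most $K$ vertices each, which we call \textit{pieces}.
The partition is determined by a set of edges, so it takes at most $2^{3^dN}$ values.

We claim that distinct bad vertices $v,v'$ in the same piece satisfy
\begin{equation}\label{eq:order}
a_{y(v')}\le a_{y(v)}\quad\Longrightarrow\quad a_v<a_{v'}.
\end{equation}
Let $e$ be the edge added last on the tree path from $v$ to $v'$.
Its height $t$ is the height of this path.
Just before $e$ was added, $v$ and $v'$ were in the two components joined by $e$.
If $w(v)<t$ and $w(v')<t$, both components had at least $K$ vertices, and $e$ would have been deleted.
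So $t\le\max\{w(v),w(v')\}=w(v)$.
The path has fewer than $K$ edges and $v$ is bad, so $v'$ is not lower than $v$.
This proves~\eqref{eq:order}.

\medskip\noindent\textit{Step 5: the union bound.}
Fix possible values of $B$, of $y|_B$, and of the partition, with $b=\#B\ge\dl N$.
Let $b_i$ be the number of points of $B$ in the $i$th piece.
Given the heights outside $B$, condition~\eqref{eq:order} permits at most one ordering of these $b_i$ points.
Its probability is therefore at most
\[
\prod_i\frac1{b_i!}\le\frac{M^b}{b!}\le\Bigl(\frac{eM}b\Bigr)^b.
\]
For $K\ge3^{d+1}e/\dl$, we conclude that
\[
\P_0(\#B\ge\dl N)\le\bigl(2\cdot3^d\cdot2^{3^d}\bigr)^N\Bigl(\frac{3^{d+1}e}{\dl K}\Bigr)^{\dl N}.
\]
Letting $n\to\infty$ and then $K\to\infty$ proves the proposition.\qed

\subsection{Proof of Proposition~\ref{prop:singular}}\label{ssec:singular}
We construct a matrix with many nested invertible submatrices, and realize it by linking numbers in a region of small volume.
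The planar arrangement is in the spirit of the divide-and-conquer layouts of Leiserson~\cite{L80}.

Only the sets $X(t)$ at finitely many levels are used for each $J$.
Replacing levels by quantiles of $\nu$, we may thus assume that $\nu$ is uniform on $(0,5)$.
Fix $J\ge1$ and put $N=4^J$.
Constants below do not depend on $J$.
For $0\le j\le J$, a \textit{square of level $j$} is a dyadic subsquare of $[0,2^J]^2$ with side $2^j$.
If $j\ge1$, it has four \textit{children} of level $j-1$.
Put
\[
w_j=2^{\lfloor j/2\rfloor},\qquad k_j=2j-\lfloor j/2\rfloor,\qquad\eps=2^{-k_J},\qquad\mathcal T=\{0,\eps,2\eps,\dots,1\}.
\]

\medskip\noindent\textit{Step 1: balanced labels.}
Consider a family $r=(r_S)$ in $(0,1)$ indexed by the $N$ unit squares.
Call it \textit{balanced} if, within each square of each level $j$, every dyadic interval $[i2^{-k_j},(i+1)2^{-k_j})\subset[0,1)$ contains exactly $w_j$ of the $4^j$ labels.
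We claim that i.i.d.\ uniform labels are balanced with probability at least $e^{-c_0N}$.

The condition at level $0$ is empty, and the conditions below level $j$ involve only the first $k_{j-1}$ binary digits.
Given such digits, group the labels by their square of level $j$ and by these digits.
There are $N/(4w_{j-1})$ groups of size $4w_{j-1}$.
The condition at level $j$ asks that the next $k_j-k_{j-1}\in\{1,2\}$ digits be equidistributed in each group.
This is the most likely of at most $(4w_{j-1}+1)^4$ multinomial outcomes.
So the claim holds with
\[
c_0=\sum_{j\ge0}\frac{\log(4w_j+1)}{w_j}<\infty.
\]

Now fix two balanced families $r$ and $r'$.
For $x\in[0,1]$ and a square $D$ of level $j$, let
\[
\dl_D(x)=\#\{S\subset D\mid r_S<x\}-\#\{S\subset D\mid r'_S<x\}.
\]
Then $|\dl_D(x)|\le w_j$.
If $j=J$ and $x\in\mathcal T$, both counts equal $xN$.

\medskip\noindent\textit{Step 2: a linear system.}
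We build a homogeneous linear system in which each equation and each unknown is owned by a square.
A unit square $S$ owns three unknowns $y_1,y_2,z$ and the two equations $y_1=0$ and $y_2=z$.
We call the equation $y_1=0$ and the unknown $z$ \textit{optional}, and put $y_S=(y_1,y_2)$.
\textit{At stage $x$}, the optional equation is present only if $r_S<x$, and the optional unknown only if $r'_S<x$.
An absent unknown is set to zero.
Everything else is always present.

By induction on the level $j$, we give each square $D$ a vector $y_D$ of $2w_j$ unknowns with the following property.
\begin{itemize}
\item[$(\ast)$] At every stage $x$, the equations owned by $D$ and its subsquares are linearly independent.
Their solution space, in the unknowns owned by these squares, has dimension $w_j-\dl_D(x)$, and a solution is determined by $y_D$.
\end{itemize}
This is clear for $j=0$.
Let $j\ge1$, and let $y'\in\R^{8w_{j-1}}$ collect the vectors of the four children.
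By $(\ast)$, the joint solutions of their systems correspond to a subspace $Y(x)\subset\R^{8w_{j-1}}$ of dimension $l(x)=4w_{j-1}-\dl_D(x)$.
With $p=4w_{j-1}-w_j$, we have
\[
0<p\le l(x)\le p+2w_j.
\]
As $x$ varies, $Y(x)$ takes at most $2\cdot4^j+1$ values.

There are linear forms $g_1,\dots,g_{p+2w_j}$ with coefficients in $\{0,\dots,4^{j+1}-1\}$ such that $g_1,\dots,g_{l(x)}$ are independent on $Y(x)$ for every $x$.
Indeed, choose them one after another.
Each must avoid at most $2\cdot4^j+1$ proper subspaces, and a proper subspace contains at most a fraction $4^{-j-1}$ of the candidates.
Let $D$ own the unknowns $y_D$ and the equations
\[
g_i(y')=0\quad(1\le i\le p),\qquad(y_D)_i=g_{p+i}(y')\quad(1\le i\le2w_j).
\]
The first group cuts $Y(x)$ down to dimension $l(x)-p=w_j-\dl_D(x)$.
If $y_D=0$, then all $g_i$ vanish at $y'$, so $y'=0$.
This proves $(\ast)$.

To make the coefficients small, give $D$ further unknowns and equations.
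For each coordinate $y^{(0)}$ of $y'$ and $0\le i\le2j$, introduce $\tilde y^{(i)}$ and $y^{(i+1)}$ with
\[
\tilde y^{(i)}=y^{(i)},\qquad y^{(i+1)}=y^{(i)}+\tilde y^{(i)}.
\]
Then $y^{(i)}=2^iy^{(0)}$, and we rewrite the forms using binary expansions.
This preserves $(\ast)$.

Finally, give the top square $D$ the additional equations $(y_D)_i=0$ for $1\le i\le w_J$.
Let $x\in\mathcal T$, so that $\dl_D(x)=0$.
By $(\ast)$, the whole system at stage $x$ has as many equations as unknowns.
Since $l(x)=p+w_J$, its only solution is zero.

Let $\mathbf M$ be the matrix of the system with all optional rows and columns, and let $\mathbf M(x)$ be its submatrix at stage $x$.
We have shown the following.
\begin{itemize}
\item[(a)] For $x\in\mathcal T$, the matrix $\mathbf M(x)$ is invertible of order $n_0+xN$, where $n_0$ is the number of nonoptional rows.
\item[(b)] The entries of $\mathbf M$ lie in $\{0,\pm1\}$.
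An entry vanishes unless its column is owned by the owner of its row or by a child of that square.
\item[(c)] A square of level $j$ owns $e_j\le C(j+1)2^{j/2}$ rows and columns in total.
The lists of rows and columns do not depend on $(r,r')$.
\end{itemize}

\medskip\noindent\textit{Step 3: a link.}
Number the rows and columns owned by each square $D$ of level $j$ by $i=1,\dots,e_j$.
Choose $\gamma>0$ with $\gamma\max_je_j<1/8$.
To the $i$th item, assign the boundary of the square concentric with $D$ and of half its side, translated by $(i\gamma,i\gamma)$.
The sides of this curve lie on lines whose coordinate is $i\gamma$ plus an odd multiple of $2^{j-2}$.
Different pairs $(j,i)$ use different lines, and curves with the same pair are disjoint.
So all intersections are transversal double points.
Two curves of the same square cross.
A curve of $D$ also crosses every curve of a child of $D$, because it has one corner inside that curve and one outside.

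By~(c), the number of lines used in each direction is at most $\sum_j2^{J-j+1}e_j\le C'2^J$.
Move them to $16,32,48,\dots$ by an increasing homeomorphism of each coordinate.
Place the resulting picture in $\R^2\times\{0\}\subset\R^3$, and orient the curves.
At each crossing, replace a segment of length $8$ of one strand, centered at the crossing, by a rectangular detour at height $4$ or $-4$.
We obtain disjoint simple closed polygons in the grid graph on $4\Z^3$.

The linking number of two polygons is half the sum of the signs of their crossings.
The number of these crossings is even, and each sign can be chosen freely.
By~(b), we can therefore arrange that the linking number of each row polygon with each column polygon is the corresponding entry of $\mathbf M$.

The polygons lie in a box $\Sigma=[0,L]^2\times[-8,8]$ with an integer $L\le C''2^J$, at distance at least $4$ from its boundary.
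On each optional polygon, \textit{mark} a lattice point at distance $2$ from a corner of its planar curve.
It lies on a straight part, away from the detours.
The box $\Sigma$ and the marked points do not depend on $(r,r')$.

\medskip\noindent\textit{Step 4: an image in dimension three.}
Consider any gray values on $\Sigma\cap\Z^3$ of the following form.
\begin{center}
\begin{tabular}{ll}
unmarked points of row polygons & in $(0,1)$,\\
the marked point of the optional row of $S$ & $1+r_S$,\\
points on no polygon & in $(2,3)$,\\
the marked point of the optional column of $S$ & $4-r'_S$,\\
unmarked points of column polygons & in $(4,5)$.
\end{tabular}
\end{center}
Let $X_1(t)\subset\Sigma$ be their image filtration.
Let $x\in\mathcal T$, and ignore the null event that a label lies in $\mathcal T$.
The set $X_1(1+x)$ is a disjoint union of arcs and of the polygons of the rows of $\mathbf M(x)$.
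These polygons form a basis of its first homology.

As in~\eqref{eq:complement}, the complement of $X_1(4-x)$ consists of the exterior of $\Sigma$, an open solid torus around the polygon of each column of $\mathbf M(x)$, and a contractible open set for each remaining column.
These parts are disjoint.
By Alexander duality, $\dim H_1(X_1(4-x))=n_0+xN$.
Linking with the cores of the tori defines the second map in
\[
H_1(X_1(1+x))\longrightarrow H_1(X_1(4-x))\longrightarrow\R^{n_0+xN}.
\]
The composition is given by $\mathbf M(x)$, which is invertible by~(a).
So the first map is an isomorphism between spaces of dimension $n_0+xN$.

\medskip\noindent\textit{Step 5: general $q$ and $d$.}
Put $\Sigma_i=\Sigma\times[-1,1]^{i-1}$.
Keep the above gray values on $\Sigma\times\{0\}^{i-1}$, and give all other lattice points of $\Sigma_i$ values in $(0,1)$.
For $t\ge1$, the resulting filtrations satisfy
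\[
X_{i+1}(t)=(X_i(t)\times[-1,1])\cup(\Sigma_i\times\{\pm1\}).
\]
The Mayer--Vietoris sequence gives isomorphisms $H_{i+1}(X_{i+1}(t))\simeq H_i(X_i(t))$ that are natural in $t$.

Place $m$ lattice translates of $\Sigma_q\times\{0\}^{d-q-2}$ in $\Lm^n$ at mutual distance at least $2$.
Since $L^2\le(C'')^2N$, we can do so with $mN\ge c_1|\Lm^n|$ for all large $n$, where $c_1>0$ does not depend on $J$.
Let $E_n$ be the following event.
In every translate, the marked points have values $1+r_S$ and $4-r'_S$ for some balanced pair $(r,r')$, and the other points lie in the unit intervals prescribed above for this pair.
All remaining lattice points of $\Lm^n$ have values in $(4,5)$.
The choices in Steps~2 and~3 can be made to depend only on the relative order of the labels, so $E_n$ is measurable.
Conditioning on the values at the marked points and using Step~1, we get
\[
\P_0(E_n)\ge5^{-(2n+1)^d}e^{-2c_0mN}\ge e^{-c_2|\Lm^n|}.
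\]
Here $c_2$ does not depend on $J$, because $2mN\le(2n+1)^d$.

On $E_n$, for $1\le t\le4$, the set $X(t)\cap\Lm^n$ is the disjoint union of its parts in the translates.
Hence, for $x\in\mathcal T$, a bar of $\xi^n$ contains $1+x$ if and only if it contains $4-x$, and there are exactly $m(n_0+xN)$ such bars.
If $x<1$, all of them also contain $1+x+\eps$ and $4-x-\eps$.
So exactly $m\eps N$ bars contain these last two points but neither $1+x$ nor $4-x$.
It follows that $\xi^n(Z_J)=mN\ge c_1|\Lm^n|$, where
\[
Z_J=\bigcup_{x\in\mathcal T\setminus\{1\}}(1+x,\,1+x+\eps]\times(4-x-\eps,\,4-x].
\]
These sets decrease with $J$, and $(\nu\otimes\nu)(Z_J)=2^{-k_J}/25\to0$.\qed

\appendix
\section{Decoupling of Gaussian and Gibbs fields}\label{sec:examples}
We verify Examples~\ref{eg:gauss} and~\ref{eg:gibbs}.
For a local factor, an event in $\cF_{B_i}$ depends only on $\sigma$ in the set $V_i$ of lattice points within distance $R$ of the $k$-box $B_i$.
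Note that $\#V_i\le(R+2)^d|\Lm^k|$.

\begin{proof}[Verification of Example~\ref{eg:gauss}]
Let $\gamma$ and $\gamma'$ be Gaussian laws with the same mean and invertible covariance matrices $T$ and $T'$.
Let $\lm_j$ be the eigenvalues of $(T')^{-1}T$, and let $p>1$ satisfy $(p-1)\lm_j<p$ for all $j$.
Apply H\"older's inequality, and compute the $L^p(\gamma')$ norm of $d\gamma/d\gamma'$ in a basis that diagonalizes both matrices.
For every measurable $f\ge0$, this gives
\begin{equation}\label{eq:renyi}
\int f^{1-1/p}\,d\gamma\le\prod_j\Bigl(\lm_j^{p-1}\bigl(p-(p-1)\lm_j\bigr)\Bigr)^{-1/(2p)}\Bigl(\int f\,d\gamma'\Bigr)^{1-1/p}.
\end{equation}
Each factor of the product tends to $1$ as $\lm_j\to1$.

Given $\kappa>1$, choose a positive trigonometric polynomial whose ratio to the spectral density lies in $[\kappa^{-1/2},\kappa^{1/2}]$.
It is the spectral density of a covariance with finite range.
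Suppose that the $V_i$ are farther apart than this range.
Then the covariance matrix $T$ of $\sigma$ on $\bigcup_iV_i$ and its block diagonal part $T'$ satisfy $\kappa^{-1}T'\le T\le\kappa T'$.
Take $p=1/\eps$ and $\kappa$ close to $1$.
We obtain $r$, depending on $\eps$ but not on $k$ or $m$, such that for $k$-boxes at mutual distance at least $r$,
\begin{equation}\label{eq:gauss}
\E[f^{1-\eps}]\le e^{\eps m|\Lm^k|}(\E'f)^{1-\eps}
\quad\text{and}\quad
\E'[f^{1-\eps}]\le e^{\eps m|\Lm^k|}(\E f)^{1-\eps}.
\end{equation}
Here $f\ge0$ is a function of $\sigma$ on $\bigcup_iV_i$, and $\E'$ refers to the product of the laws on the $V_i$.
Using~\eqref{eq:gauss} for $f=\prod_i\1_{A_i}$, with $\eps/(1+\eps)$ in place of $\eps$, gives~\eqref{eq:dec}.

For Assumption~\ref{asm:image}, let $T$ be the covariance matrix on $\Lm^n\cap\Z^d$, and let $T'$ be the identity.
The $\lm_j$ lie between the minimum and the maximum of the spectral density.
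Apply~\eqref{eq:renyi} to indicators in both directions, with a fixed $p$ close to $1$.
\end{proof}

\begin{proof}[Verification of Example~\ref{eg:gibbs}]
For a lattice cube $V$, let $b(V)$ be the sum of $\|\Phi_S\|_\infty$ over the sets $S$ that meet both $V$ and its complement.
Summability gives $b(V)=o(\#V)$.
By the DLR equations, the conditional law of $\sigma|_V$ given the other spins has a density between $e^{-2b(V)}$ and $e^{2b(V)}$ with respect to the Gibbs measure on $V$ with free boundary condition.
Hence, for events $A$ and $A'$ depending on $V$ and on its complement, respectively,
\[
e^{-4b(V)}\P(A)\P(A')\le\P(A\cap A')\le e^{4b(V)}\P(A)\P(A').
\]
For large $k$, the sets $V_i$ are disjoint and $4b(V_i)\le\eps|\Lm^k|$.
Induction on $m$ gives~\eqref{eq:dec}.
Finally, the logarithm of the density of $\sigma|_V$ with respect to $\nu^{\otimes V}$ is bounded in absolute value by $2\#V\sum_{S\ni0}\|\Phi_S\|_\infty$.
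This gives Assumption~\ref{asm:image} with $\alpha=1$.
\end{proof}

\end{document}
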